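\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{definition}
\newtheorem{question}[thm]{Question}
\newtheorem{claim}[thm]{Claim}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\newcommand{\sO}{\mathcal O}
\newcommand{\sU}{\mathcal U}
\newcommand{\sH}{\mathcal H}
\newcommand{\fm}{\mathfrak m}
\newcommand{\Q}{\mathbb Q}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Samuel's problem for affinoid algebras]{Samuel's factoriality problem for affinoid algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

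\begin{abstract}
Let $K$ be a complete non-archimedean field. We show that the Tate algebra $A\la T\ra$ is factorial for every factorial affinoid $K$-algebra $A$ if and only if $K$ is not locally compact. Over such a field a finitely generated divisor class group or Picard group does not change on passing from $A$ to $A\la T\ra$. The main step is a seesaw theorem for line bundles on the product of an affinoid space with a closed disc.
\end{abstract}

\maketitle

\section*{Introduction}

For a noetherian normal domain $R$ we write $\Cl(R)$ for the divisor class group, so that $R$ is factorial if and only if $\Cl(R)=0$. By Gauss' lemma factoriality passes from $R$ to $R[T]$. Samuel \cite{Sam} found that it need not pass to $R[[T]]$, and he conjectured that it does if $R$ is a complete local ring. Work of Salmon, Danilov, Lipman and others showed that the answer depends on the residue field: there are counterexamples, but there are positive results when this field is algebraically closed, see \cite{Da,Li}. For recent progress on formal power series we refer to \cite{Tr,Pa}. The study of factoriality for restricted power series goes back to Salmon \cite{Sal}.

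In this note we solve Samuel's problem in rigid analytic geometry. Let $K$ be a complete, non-trivially valued non-archimedean field, and let $A$ be an affinoid $K$-algebra. The role of the power series ring is then played by the Tate algebra
\[
A\la T\ra=\Bigl\{\sum_{n\ge 0} a_nT^n \Bigm| a_n\in A,\ a_n\to 0\Bigr\}.
\]
The basic positive result is classical \cite[5.2.6]{BGR}.

\begin{ex}
The algebra $K\la T_1,\dots,T_n\ra$ is factorial.
\end{ex}

For regular $R$ one has $\Cl(R)=\Cl(R[[T]])$. The analytic counterpart of this fact is false \cite{Ge}, and it remains false for algebraically closed $K$ \cite[Rmk.~3.24]{vdP}.

\begin{ex}[Gerritzen]\label{ex.ger}
Suppose that $K$ is discretely valued with uniformizer $\pi$. The affinoid curve $y^2=x^3+\pi$, $|x|\le 1$, is regular, but its product with the closed unit disc carries divisor classes which do not come from the curve.
\end{ex}

The ring of functions on this curve is not factorial, so the example leaves the following question unanswered.

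\begin{question}\label{qu.main}
Is $A\la T\ra$ factorial for every factorial affinoid $K$-algebra $A$?
\end{question}

Positive results are known under regularity assumptions on the reduction of $A$, see \cite{Ge,vdP} and the account in \cite{Si}. For arbitrary smooth $A$, Kerz, Saito and Tamme \cite{KST} proved that line bundles over $A\la T\ra$ come from $A$ after restriction to a smaller disc, and Dahlhausen and Zhou \cite{DZ} recently extended this to continuous $K$-theory. Because the disc has to be shrunk, these theorems do not decide Question~\ref{qu.main}. We are not aware of an earlier answer, even for smooth algebras over $\mathbb C_p$.

It turns out that the answer depends exactly on whether $K$ is a local field.

\begin{thm}\label{thm1}
Question~\ref{qu.main} has a positive answer if and only if $K$ is not locally compact. More precisely:
\begin{itemize}
\item[(i)] If $K$ is not locally compact and $A$ is a normal affinoid domain such that $\Cl(A)$ is finitely generated, then
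\[
\Cl(A)\to \Cl(A\la T_1,\dots,T_n\ra)
\]
is an isomorphism for all $n$.
\item[(ii)] If $K$ is locally compact, there is a smooth affinoid $K$-algebra $A$ which is a principal ideal domain and for which $\Cl(A\la T\ra)$ is infinite.
\end{itemize}
\end{thm}

In (i) nothing is assumed about the characteristic, the singularities or the reduction of $A$, and $A$ need not be geometrically reduced. For line bundles we do not even need normality. Let $k$ be the residue field of $K$ and let $p\ge 0$ be its characteristic.

\begin{thm}\label{thm2}
Assume that $K$ is not locally compact, and let $A$ be an affinoid domain. If $\Pic(A)$ is finitely generated, or if $p>0$ and $\Pic(A)[p]$ is finite, then $\Pic(A)\to\Pic(A\la T_1,\dots,T_n\ra)$ is an isomorphism for all $n$.
\end{thm}

Both results come from a seesaw theorem. For $\rho\in|K^*|$ let $A_\rho=A\la\rho^{-1}T\ra$ be the ring of functions on the disc of radius $\rho$ over $A$. For an $A_\rho$-module $L$ and $b\in K$ with $|b|\le\rho$ put $L(b)=L/(T-b)L$.

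\begin{thm}\label{thm3}
Let $A$ be an affinoid domain, let $\rho\ge1$, and let $L$ be an invertible $A_\rho$-module. Assume that $k$ is infinite, or that $K$ is not discretely valued and $\rho>1$. If the fibres $L(b)$ lie in a finitely generated subgroup of $\Pic(A)$, then the restriction of $L$ to $A\la T\ra$ comes from $A$.
\end{thm}

For $p=0$ one can linearize the problem with the logarithm, following Gerritzen \cite{Ge}. The real difficulty is the case $p>0$. Here the exponential-free passage from additive to multiplicative cocycles of \cite[Sec.~2]{KST} shows that $L$ is, up to a constant twist, $p$-power torsion (Section~\ref{sec.disc}). In Section~\ref{sec.units} we deduce that generators of infinitely many fibres of $L$ can be approximated inside one finite-dimensional vector space. In Section~\ref{sec.spec} we show that such approximations extend from the fibres to the disc. This produces a section of $L$ whose zero set is finite over $A$, and Theorems~\ref{thm2} and~\ref{thm3} follow in Section~\ref{sec.pic}.

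In Section~\ref{sec.cl} we pass from line bundles to Weil divisors. As in the work of Danilov and Lipman, this uses the theorem of Ramanujam and Samuel. The counterexample is given in Section~\ref{sec.local}.

\subsection*{Notations}
Reduced affinoid algebras carry the supremum norm, which is complete \cite[6.2.4]{BGR}. Finite products carry the maximum norm. For a Banach space $B$ and $r\in|K^*|$ we write $B_r$ for the space of series $\sum b_nT^n$ with $|b_n|r^n\to0$, normed by $\max|b_n|r^n$. All radii lie in $|K^*|$.

We write $x\approx y$ if $|x-y|<|y|$. This is an equivalence relation on the non-zero elements of a normed space. Two subspaces are \emph{orthogonal} if $x\approx y$ never holds with $x$ in the first and $y$ in the second.

For a normed space or algebra $B$ we put $\bar B=B_{\le1}/B_{<1}$ and $\gr B=\bigoplus_{t>0}B_{\le t}/B_{<t}$. The leading term of $x\neq0$ in $\gr B$ is denoted by $\tilde x$. For the commutative algebra of such graded rings see \cite[Sec.~1]{Te}. A homogeneous element is called \emph{algebraic} if it is a root of a monic homogeneous polynomial over $\gr K$.

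If $x$ is a point of the Berkovich spectrum $X$ of $A$, then $\sH(x)$ is its completed residue field. The Shilov boundary of $X$ consists of one point over each generic point of $\Spec\bar A$ \cite[2.4.4]{Be}.

\section{Line bundles on relative discs}\label{sec.disc}

In this section $A$ is an affinoid domain. The rings $A_\rho\subset A[[T]]$ are domains as well. The first two lemmas are well known, compare \cite{vdP}.

\begin{lem}\label{lem.oc}
If $K$ is not discretely valued, every invertible $A\la T\ra$-module is the restriction of an invertible $A_\rho$-module for some $\rho>1$.
\end{lem}

\begin{proof}
Write the module as the image of an idempotent matrix $e$, and approximate $e$ by a polynomial matrix $e'$. Then $e'^2-e'$ is small over $A_1$, hence also over $A_\rho$ for $\rho$ close to $1$. Iterating $x\mapsto3x^2-2x^3$ gives an idempotent over $A_\rho$ close to $e'$. Its restriction to $A_1$ is close to $e$, so the two have isomorphic images.
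\end{proof}

\begin{lem}\label{lem.cocycle}
Let $L$ be an invertible $A_\rho$-module such that $L(0)$ is trivial. There is a finite covering $\sU=(U_j)$ of $X$ by connected affinoid domains such that $L$ is defined by a cocycle $g_{jl}\in\sO(U_j\cap U_l)_\rho$ with $g(0)=1$ and $|g-1|<1$.
\end{lem}

\begin{proof}
For $x\in X$ the ring $\sH(x)_\rho$ is a principal ideal domain, so $L$ and $L^{-1}$ have mutually inverse generators over it. Approximate them by sections $s,s'$ over $\sO(U)_\rho$, where $U$ is an affinoid neighborhood of $x$. Then $|ss'-1|<1$ at $x$. After shrinking $U$ this holds on $U$, and then $s$ generates $L$ over $U$.

By compactness finitely many such $U$ cover $X$, and we may take them connected. Normalize the local generators so that they restrict to a fixed generator of $L(0)$. The transition functions are then units with constant term~$1$. Over a field such a unit satisfies $|g-1|<1$. By the maximum principle the same is true over $U_j\cap U_l$.
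\end{proof}

We identify sections of $L$ with families $f_j\in\sO(U_j)_\rho$ satisfying $f_j=g_{jl}f_l$. The \v Cech differential is denoted by $\delta$, both additively and multiplicatively. By Tate's acyclicity theorem and the open mapping theorem there is a constant $C\ge1$ with the following property:
\begin{equation}\label{eq.open}
\begin{gathered}
\text{every additive cocycle $c$ of degree $1$ or $2$ with values in $\sO(-)_\rho$}\\
\text{is of the form $\delta a$ with $|a|\le C|c|$.}
\end{gathered}
\end{equation}
The next lemma is a version, for a fixed covering, of the quadratic iteration in \cite[Sec.~2]{KST}.

\begin{lem}\label{lem.torsion}
Assume $p>0$, and let $g$ be a multiplicative cocycle on $\sU$ with $|g-1|<1$. There are a power $q$ of $p$ and a $0$-cochain $\sigma$ with $|\sigma-1|<1$ such that $g^q=\delta\sigma$.
\end{lem}

\begin{proof}
Since $|g^p-1|\le\max(|p|\,|g-1|,|g-1|^p)$, we can choose $q$ such that $g^q=1+c$ with $|c|<C^{-2}$. The cocycle condition gives $|\delta c|\le|c|^2$. Applying \eqref{eq.open} twice we write $c=\delta a+c'$ with $|c'|\le C|c|^2$ and $|a|\le C|c|<1$. Then
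\[
(1+c)\cdot\delta(1+a)^{-1}=1+c_1\quad\text{with}\quad|c_1|\le C^2|c|^2.
\]
Repeat this with $c_1$ in place of $c$, and so on. The cochains $a$ obtained in this way tend to zero, and $\sigma$ is the product of the factors $1+a$.
\end{proof}

\begin{lem}\label{lem.finite}
An invertible $A_r$-module $L$ is trivial if it has a section $f$ whose zero scheme $D\subset\Spec A_r$ is finite over $A$.
\end{lem}

\begin{proof}
Every maximal ideal of $A_r$ lies over a maximal ideal $\fm$ of $A$. The fibre $(A/\fm)_r$ is a domain, and $f$ is non-zero on it because $D$ is finite over $A$. So $D$ is flat over $A$ by \cite[Cor.\ to Thm.~22.5]{Ma}, and hence finite locally free.

Let $\chi\in A[T]$ be the characteristic polynomial of $T$ acting on $\sO(D)$. It vanishes on $D$, so $\chi=ff'$ with $f'\in L^{-1}$. The fibre of $D$ over $\fm$ is defined by a Weierstra\ss\ polynomial, and this polynomial is the reduction of $\chi$ modulo $\fm$. Therefore $f'$ vanishes nowhere.
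\end{proof}

\section{Leading terms of units}\label{sec.units}

For a reduced affinoid algebra $A$ with connected spectrum let $\Gamma(A)$ be the set of non-zero $a\in A$ whose leading term $\tilde a\in\gr A$ is algebraic. Its elements are constant to first order, but they need not be close to elements of $A$ which are algebraic over $K$.

\begin{lem}\label{lem.units}
The set $\Gamma(A)$ is a subgroup of $A^*$, and each of its elements has constant absolute value on $X$. The group $A^*/\Gamma(A)$ is finitely generated.
\end{lem}

\begin{proof}
For $a\in\Gamma(A)$ choose $e\ge1$ and $c\in K^*$ with $|a^e/c|=1$. The image of $a^e/c$ in $\bar A$ is non-zero and algebraic over $k$. The ring $\bar A$ is reduced, and its spectrum is connected since idempotents lift. So this image is invertible, and $a^e/c$ is a unit of $A_{\le1}$. The first assertion follows.

For a Shilov point $\eta$ choose $a_\eta\in A_{\le1}$ whose reduction is non-zero on the component of $\Spec\bar A$ belonging to $\eta$ and vanishes on the other components. Then $A\la a_\eta^{-1}\ra$ has $\eta$ as its only Shilov point. Its reduction $R_\eta=\bar A[\bar a_\eta^{-1}]$ is a domain of finite type over $k$ \cite[6.3.4, 7.2.6]{BGR}. By the unit theorem \cite{Sam2}, the quotient $\Lambda_\eta$ of $R_\eta^*$ by the units algebraic over $k$ is finitely generated.

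The groups $|\sH(\eta)^*|/|K^*|$ are finite. So the units $u$ with $|u(\eta)|\in|K^*|$ for all $\eta$ form a subgroup of finite index in $A^*$. Scaling and reducing at each $\eta$ defines a homomorphism from this subgroup to $\prod_\eta\Lambda_\eta$. If $u$ is in the kernel, its leading term at each $\eta$ is algebraic. Since $\gr A\subset\prod_\eta\gr\sH(\eta)$, this implies $u\in\Gamma(A)$.
\end{proof}

From now until the end of Section~\ref{sec.pic} we assume that $A$ is a domain. We fix a Noether normalization $P=K\la x\ra\subset A$, where $x=(x_1,\dots,x_d)$. Let $F$ be the completion of $\Frac(P)$ for the Gauss norm. As $\Frac(P)$ is weakly stable \cite[5.3.1]{BGR}, we have
\[
V:=A\otimes_PF=\prod_\eta\sH(\eta),
\]
where $\eta$ runs through the Shilov boundary. The map $A\to V$ is isometric, and $\Frac(A)=A\otimes_P\Frac(P)$ is dense in $V$. Multiplication by an element $h\in P$ with $|h|=1$ is an isometry of $V$.

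\begin{lem}\label{lem.Z}
Let $q$ be a power of $p>0$. There is a finite-dimensional $K$-subspace $Z\subset\Frac(A)$ such that for $y\in V$ the following are equivalent:
\begin{itemize}
\item[(i)] $y^q\approx\gamma$ for some $\gamma\in\Gamma(A)$.
\item[(ii)] $y\approx z$ for some $z\in Z$.
\end{itemize}
\end{lem}

\begin{proof}
Let $\kappa\subset\gr A$ be the graded subring spanned by the algebraic homogeneous elements. Its non-zero homogeneous elements are the leading terms of the elements of $\Gamma(A)$, so they are invertible. Let $\kappa'\subset\gr V$ be spanned by the homogeneous elements whose $q$-th power lies in $\kappa$. This is a graded $\gr K$-subalgebra, since $\gr V$ has characteristic $p$. Condition (i) says that $y\ne0$ and $\tilde y\in\kappa'$.

As $\gr V$ is reduced, the non-zero homogeneous elements of $\kappa'$ are invertible in $\gr V$. So $\kappa'$ embeds into $\gr\sH(\eta)$ for any $\eta$. The latter is finite over $\gr F$, which is purely transcendental over $\gr K$, whereas $\kappa'$ is algebraic over $\gr K$. By linear disjointness $\kappa'$ has finite dimension over $\gr K$. Lift a homogeneous basis of $\kappa'$ to $\Frac(A)$, and let $Z$ be the span of the lifts. Then $\gr Z=\kappa'$.
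\end{proof}

\section{Specialization of ideals}\label{sec.spec}

Fix $\rho\ge1$. We call a sequence $(b_i)_{i\ge1}$ in $K$ with $|b_i|\le\rho$ \emph{generic} in each of the following two cases:
\begin{itemize}
\item[(a)] $|b_i|=1$ for all $i$, and the residues of the $b_i$ are pairwise distinct.
\item[(b)] $|b_i|>1$ for all $i$, and $|b_i|\to1$.
\end{itemize}
Subsequences of generic sequences are generic. The hypothesis on $K$ and $\rho$ in Theorem~\ref{thm3} ensures that a generic sequence exists.

\begin{prop}\label{prop.spec}
Let $I\subset A_\rho$ be an ideal, let $Z\subset A$ be a finite-dimensional $K$-subspace, and let $(b_i)$ be generic. Assume that for every $i$ there are $a_i\in I$ and $z_i\in Z$ with $a_i(b_i)\approx z_i$. Then there are $r\in[1,\rho]$, $a\in IA_r$ and $z\in Z[T]$ such that $a\approx z$ in $A_r$.
\end{prop}

The unit ball of $A$ need not be topologically of finite type over the valuation ring of $K$. To get around this we first place $A$ inside a free module.

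\begin{lem}\label{lem.embed}
There are a finite-dimensional normed $K$-vector space $W$ and an isometric $P$-linear map $A\to W\la x\ra$.
\end{lem}

\begin{proof}
Let $K^a$ be the completed algebraic closure of $K$, and let $F^a$ be the completion of $K^a(x)$ for the Gauss norm. The field $F^a$ is stable \cite[5.3.2]{BGR} and has divisible value group. So its finite extensions have orthonormal bases. Embedding each $\sH(\eta)$ into such an extension, we get an isometric $F$-linear map $\varphi:V\to(F^a)^n$.

Choose an $F$-basis of $V$ consisting of elements of $A$. A small change of the images of the basis vectors leaves $\varphi$ isometric. So we may assume that these images lie in $K'(x)^n$ for a finite extension $K'/K$. As $A$ is a finite $P$-module, there is $h\in P$ with $|h|=1$ and $h\varphi(A)\subset K'\la x\ra^n$. Take $W=K'^n$ and the map $h\varphi$.
\end{proof}

Let $\Omega/K$ be a spherically complete extension with value group $\mathbb R_{>0}$ and residue field $k_\Omega$. With the tensor product norm, $W\otimes_K\Omega$ has an orthonormal basis \cite[2.4.4]{BGR}. So for every $r$ we obtain an isometric embedding
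\[
A_r\hookrightarrow E_r:=(\Omega\la x\ra_r)^n .
\]

We need the division algorithm in $E_r$, compare \cite{CVV}. Fix a monomial well-order on the monomials $x^\alpha T^je_l$ which compares the exponents of $T$ first. The \emph{initial monomial} of $a\in E_r\setminus\{0\}$ is the largest monomial among the terms of $a$ of norm $|a|$. It depends only on the class of $a$ under $\approx$.

\begin{lem}\label{lem.div}
\mbox{}
\begin{itemize}
\item[(i)] Let $G\subset E_r\setminus\{0\}$ be finite. Every $a\in E_r$ can be written as $a=\sum_{g\in G}c_gg+a_0$ with $c_g\in\Omega\la x\ra_r$ and $|c_gg|\le|a|$, where no monomial of $a_0$ is divisible by the initial monomial of an element of $G$.
\item[(ii)] Every coset of a submodule $N\subset E_r$ contains an element of minimal norm.
\end{itemize}
\end{lem}

\begin{proof}
(i): Let $g'$ be the finite sum of the terms of $g$ of maximal norm. There is $\theta<1$ with $|g-g'|\le\theta|g|$ for all $g\in G$. Polynomial division by the $g'$ does not increase norms, so it can be applied to $a$ term by term. Replacing $g'$ by $g$ causes an error of norm at most $\theta|a|$. Now iterate.

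(ii): By Dickson's lemma there is a finite set $G\subset N$ such that every initial monomial of $N$ is divisible by the initial monomial of an element of $G$. The remainder $a_0$ in (i) cannot satisfy $a_0\approx a'$ with $a'\in N$. So it has minimal norm in $a+N$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop.spec}]
For $1\le r\le\rho$ let $N_r\subset E_r$ be the $\Omega\la x\ra_r$-submodule generated by $I$, and put $Z_\Omega=Z\otimes_K\Omega$. We have to find $r$ such that $IA_r$ and $Z[T]$ are not orthogonal. Orthogonality is preserved by $-\otimes_K\Omega$ with the tensor product norm. This follows because finite-dimensional $K$-subspaces of $\Omega$ have $t$-orthogonal bases for all $t<1$, see \cite[\S3]{Gr}. As $IA_r\otimes_K\Omega$ is dense in $N_r$, it suffices to find $r$ such that $N_r$ and $Z_\Omega[T]$ are not orthogonal.

After scaling by elements of $\Omega$ we have $a_i\in N_\rho$ and $z_i\in Z_\Omega$ with $|z_i|=1$ and $\overline{a_i(b_i)}=\bar z_i\neq0$. Choose $c\in K$ with $|c|=r$, and let $S$ be the reduction of $T/c$. Then $\bar E_r=k_\Omega[x,S]^n$. Put $Q_r=\bar E_r/\bar N_r$.

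\begin{claim}\label{claim.spec}
Suppose that $|b_i|=r$, and let $\beta$ be the residue of $b_i/c$. If $S-\beta$ is a non-zero divisor on $Q_r$, then $\bar z_i$ is the value at $S=\beta$ of an element of $\bar N_r$.
\end{claim}

To see this, choose $a'$ of minimal norm in $a_i+(T-b_i)N_r$. We have $a'(b_i)=a_i(b_i)$, so it is enough to show $|a'|=1$. Otherwise $|a'|=|\lambda|>1$ for some $\lambda\in\Omega$, and the reduction of $a'/\lambda$ vanishes at $S=\beta$. It is thus of the form $(S-\beta)v$, and $v\in\bar N_r$ by hypothesis. Lift $v$ to $a''\in N_r$. Then $a'-\lambda c^{-1}(T-b_i)a''$ has smaller norm than $a'$, a contradiction.

\smallskip

\emph{Case} (a). Take $r=1$ and $c=1$, and suppose that $N_1$ and $Z_\Omega[T]$ are orthogonal. Then $\bar Z_\Omega[S]\to Q_1$ is injective. By generic freeness \cite[Thm.~24.1]{Ma} there is a non-zero $h\in k_\Omega[S]$ such that $Q_1[h^{-1}]$ is free over $k_\Omega[S,h^{-1}]$. Hence for all but finitely many $\beta$ the element $S-\beta$ is a non-zero divisor on $Q_1$, and the finite-dimensional space $\bar Z_\Omega$ injects into $Q_1/(S-\beta)Q_1$. For large $i$ this contradicts Claim~\ref{claim.spec}.

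\smallskip

\emph{Case} (b). As $N_\rho$ is dense in $N_1$, there is a finite set $G\subset N_\rho$ whose initial monomials, computed in $E_1$, generate all initial monomials of $N_1$. Write $g\in G$ as $\sum_jg_jT^j$, and let $m$ be the largest index for which $|g_m|$ is maximal. If $r>1$ is close enough to $1$, then $g\approx g_mT^m$ in $E_r$ for all $g\in G$. By the choice of the order, $g$ has the same initial monomial in $E_r$ as in $E_1$.

For such $r$ divide an element of $N_r$ by $G$ in $E_r$. The remainder lies in $N_r\subset N_1$ and involves no initial monomial of $N_1$, so it is zero. By the norm estimate in Lemma~\ref{lem.div}(i), $\bar N_r$ is generated by the reductions of suitable scalar multiples of the $g_mT^m$. In particular $\bar N_r$ is homogeneous with respect to $S$, and $S-1$ is a non-zero divisor on the graded module $Q_r$.

Now take $i$ large, $r=|b_i|$ and $c=b_i$. By Claim~\ref{claim.spec}, $\bar z_i$ is the value at $S=1$ of an element of $\bar N_r$. By homogeneity $S^j\bar z_i\in\bar N_r$ for large $j$. So $N_r$ and $Z_\Omega[T]$ are not orthogonal.
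\end{proof}

\section{Invariance of \texorpdfstring{$\Pic$}{Pic}}\label{sec.pic}

In this section we prove Theorems~\ref{thm2} and~\ref{thm3}. In the latter we may twist $L$ so that $L(0)$ is trivial. We then choose $\sU$ and $g$ as in Lemma~\ref{lem.cocycle}.

\begin{proof}[Proof of Theorem~\ref{thm3} for $p>0$]
Choose $q$ and $\sigma$ as in Lemma~\ref{lem.torsion}, so that $\sigma$ is a generator of $L^{\otimes q}$. The fibres of $L$ are $q$-torsion elements of a finitely generated group. Hence there is a generic sequence $(b_i)$ such that the $L(b_i)$ are all isomorphic.

Replace $g$ by $g/g(b_1)$ and $\sigma$ by $\sigma/\sigma(b_1)$. This twists $L$ by a module coming from $A$, and it preserves the relations $g^q=\delta\sigma$ and $|\sigma-1|<1$. Now all $L(b_i)$ are trivial, and it suffices to show that $L$ becomes trivial over $A_r$ for some $r\ge1$.

For each Shilov point $\eta$ fix a member of $\sU$ containing it. This trivializes $L$ over $V_\rho$. We write $f_V$ for the resulting image of a section $f$ of a power of $L$, or of one of its restrictions.

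\smallskip

\emph{Step} 1: \emph{generators of the fibres.} Let $f_i$ be a generator of $L(b_i)$, and put $u_i=f_i^q/\sigma(b_i)\in A^*$. The group $A^*/\Gamma(A)(A^*)^q$ is finite by Lemma~\ref{lem.units}. After passing to a subsequence and multiplying the $f_i$ by units, we may therefore assume that $u_i/u_1\in\Gamma(A)$ for all $i$. Put
\[
t=(f_1)_V\in V^*,\qquad y_i=(f_i)_V/t\in V.
\]
Since $|\sigma-1|<1$, we have $y_i^q\approx u_i/u_1$. So $y_i\approx z_i$ for some $z_i$ in the space $Z$ of Lemma~\ref{lem.Z}.

\smallskip

\emph{Step} 2: \emph{a section over the disc.} The image of $L^{-1}$ generates the unit ideal of $V_\rho$, and $\Frac(A)[T]$ is dense in $V_\rho$. Hence the image of $L^{-1}\otimes_P\Frac(P)$ is dense in $V_\rho$. So there are $s\in L^{-1}$ and $h\in P$ with $|h|=1$ such that
\[
s_V=h\,t^{-1}(1+\epsilon),\qquad|\epsilon|<1.
\]
Multiplying $s$ and $h$ by a common factor, we can also arrange that $hZ\subset A$.

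Consider the ideal $I=sL\subset A_\rho$. Lifting $f_i$ to $L$ and multiplying by $s$ gives $a_i\in I$ with
\[
a_i(b_i)=hy_i(1+\epsilon(b_i))\approx hz_i .
\]
Apply Proposition~\ref{prop.spec} to $I$ and $hZ$. We obtain $r\ge1$, a section $f$ of $L$ over $A_r$ and $z\in Z[T]$ with $sf\approx hz$. Equivalently,
\[
f_V/t\approx z\quad\text{in }V_r.
\]

\smallskip

\emph{Step} 3: \emph{the zero scheme of $f$.} Put $w=f^q/(\sigma u_1)=\sum_jw_jT^j\in A_r$, and write $z=\sum_m\zeta_mT^m$ with $\zeta_m\in Z$. The norm of $V_r$ is power-multiplicative and $|p|<1$. Therefore
\[
w\approx(f_V/t)^q\approx z^q\approx\sum_m\zeta_m^qT^{mq}\quad\text{in }V_r.
\]
Let $m$ be the largest index with $|\zeta_m|r^m=|z|$. Then $w_{mq}\approx\zeta_m^q$, so $w_{mq}\in\Gamma(A)$ by Lemma~\ref{lem.Z}. Moreover $|w_{mq}|r^{mq}=|w|$, and $|w_j|r^j<|w|$ for $j>mq$.

By Lemma~\ref{lem.units}, $w_{mq}$ is a unit of constant absolute value. So $w/w_{mq}$ is the sum of a monic polynomial of degree $mq$ and norm $r^{mq}$ and a series of smaller norm. By Weierstra\ss\ division $A_r/(w)$ is a finite $A$-module. The zero scheme of $f$ is contained in that of $w$, and we conclude by Lemma~\ref{lem.finite}.
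\end{proof}

For $p=0$ let $\sO(1)\subset\sO$ be the presheaf of functions of norm $<1$. The logarithm identifies $H=H^1(\sU,1+\sO(1))$ with the $\Q$-vector space $H^1(\sU,\sO(1))$.

\begin{lem}\label{lem.kernel}
If $p=0$, the kernel of $H\to\Pic(A)$ is finitely generated.
\end{lem}

\begin{proof}
The kernel is the image under $\delta$ of the group of cochains $f\in\prod_j\sO(U_j)^*$ with $|\delta f-1|<1$. By Lemma~\ref{lem.units} it suffices to show that $\delta f$ vanishes in $H$ whenever $f_j\in\Gamma(\sO(U_j))$ for all $j$.

The constants $|f_j|$ agree because $X$ is connected. As $H$ is torsion-free, we may raise $f$ to a power and scale it so that they equal $1$. The reductions $\bar f_j$ are roots of a single monic separable polynomial over $k$. Choose a monic lift of this polynomial. By Hensel's lemma the lift has a unique root $\gamma_j\in\sO(U_j)$ with $|\gamma_j-f_j|<1$. Uniqueness on the overlaps shows that the $\gamma_j$ glue to $\gamma\in A^*$. Then $\delta f=\delta(f/\gamma)$ and $|f/\gamma-1|<1$.
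\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm3} for $p=0$]
We may assume $\rho=1$. Write $\log g=\sum_{n\ge1}c_nT^n$, where the $c_n$ are additive cocycles with $|c_n|<1$ and $c_n\to0$. By \eqref{eq.open} there is $n_0$ such that $\sum_{n>n_0}c_nT^n$ is the coboundary of a cochain of norm $<1$. So for $b\in\Q$ the class of $g(b)$ in $H$ is $\sum_{n\le n_0}b^n[c_n]$.

By hypothesis and Lemma~\ref{lem.kernel} these classes lie in a finitely generated subgroup of $H$. A polynomial map $\Q\to H$ with this property is constant, so all $[c_n]$ vanish. Thus $\log g=\delta a$ with $|a|<1$, and $g=\delta\exp(a)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
By induction we may assume $n=1$. Injectivity follows by setting $T=0$. Let $L$ be an invertible $A\la T\ra$-module with $L(0)$ trivial. If $k$ is infinite, put $\rho=1$. Otherwise $K$ is not discretely valued, and we extend $L$ to $A_\rho$ for some $\rho>1$ by Lemma~\ref{lem.oc}.

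If $\Pic(A)$ is finitely generated, Theorem~\ref{thm3} applies at once. If $p>0$ and $\Pic(A)[p]$ is finite, then by Lemmas~\ref{lem.cocycle} and~\ref{lem.torsion} the fibres of $L$ lie in the finite group $\Pic(A)[q]$ for some power $q$ of $p$. So Theorem~\ref{thm3} applies again.
\end{proof}

\section{Invariance of the class group}\label{sec.cl}

In this section $K$ is arbitrary, $A$ is a normal affinoid domain, and $B=A\la T\ra$. The completed local rings of $B$ at maximal ideals are completed local rings of $A[T]$ at closed points. As $A$ is excellent \cite{Ki}, it follows that $B$ is normal.

We use the theorem of Ramanujam and Samuel in the following form \cite[21.14.1]{EGA}. Let $(R,\fm)\to R'$ be a formally smooth local homomorphism of noetherian local rings with finite residue field extension and $\dim R'>\dim R$. Assume that the completion of $R$ is a normal domain. Then a Weil divisor on $\Spec R'$ is principal if it is principal at the prime $\fm R'$.

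\begin{prop}\label{prop.cl}
If $\Cl(A)$ is countable, then $\Cl(B)$ is generated by $\Pic(B)$ and the image of $\Cl(A)$.
\end{prop}

\begin{proof}
Let $U\subset\Spec A$ be the regular locus, and let $b\in K$ with $|b|\le1$. The ring $B$ is regular at the points of $U\subset\Spec B/(T-b)$. So restriction defines a homomorphism $\Cl(B)\to\Pic(U)=\Cl(A)$, which is left inverse to the pullback.

Let $M$ be a divisorial ideal of $B$. The valuation ring of $K$ is uncountable, so infinitely many $b$ give the same restriction of $[M]$. After changing $[M]$ by a class from $A$, we may assume that this restriction is zero. Then $\Hom_B(M,B/(T-b))\cong A$ for infinitely many $b$.

The module $\Ext^1_B(M,B)$ has finitely many associated primes, and each of them contains $T-b$ for at most one $b$. So we can choose $b$ as above such that $T-b$ is a non-zero divisor on $\Ext^1_B(M,B)$. The long exact sequence for $\Ext$ gives
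\[
M^\vee/(T-b)M^\vee\cong\Hom_B(M,B/(T-b))\cong A .
\]
By Nakayama's lemma $M^\vee$, and hence $M$, is invertible at every prime containing $T-b$.

Let $\mathfrak n$ be a maximal ideal of $B$, lying over the maximal ideal $\fm$ of $A$. The prime $\fm B$ is contained in $(\fm,T-b)$, so $M$ is invertible at $\fm B$. The theorem of Ramanujam and Samuel, applied to $A_\fm\to B_{\mathfrak n}$, shows that $M$ is invertible at $\mathfrak n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}\textup{(i)}]
By induction we may assume $n=1$. The map is injective, as it has a left inverse. The subgroup $\Pic(A)\subset\Cl(A)$ is finitely generated, so $\Pic(B)=\Pic(A)$ by Theorem~\ref{thm2}. Surjectivity now follows from Proposition~\ref{prop.cl}.
\end{proof}

\section{Locally compact fields}\label{sec.local}

In this section $K$ is a local field with valuation ring $K^\circ$ and uniformizer $\pi$, and $\nu$ is the cardinality of $k$. The curve of Example~\ref{ex.ger} then has finite class group. We kill this group by removing finitely many residue classes. The classes on the product with the disc survive, because they are caused by the cusp of the reduction.

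\begin{proof}[Proof of Theorem~\ref{thm1}\textup{(ii)}]
Let $(\alpha,\beta)$ be $(1,0)$ if $K$ has characteristic $2$, let it be $(0,1)$ if $K$ has characteristic $3$, and let it be $(0,0)$ otherwise. Put $f=1-x^{\nu-1}$ and
\[
R=\bigl(K^\circ\la x,y\ra/(y^2+\alpha\pi y-x^3-\beta\pi x-\pi)\bigr)\la f^{-1}\ra,\qquad A=R[\pi^{-1}].
\]
By the Jacobian criterion $A$ is smooth of dimension one. The special fibre is the domain
\[
S=R/\pi=k[t^2,t^3][f^{-1}],\qquad x=t^2,\quad y=t^3,
\]
which is smooth away from the cusp. At the cusp the equation is congruent to $-\pi$ modulo $(\pi,x,y)^2$. So $R$ and $R\la T\ra$ are regular. They are $\pi$-adically complete, and $\pi$ is a prime element in both. It follows that
\[
\Cl(A)=\Pic(R)=\Pic(S),\qquad\Cl(A\la T\ra)=\Pic(R\la T\ra)=\Pic(S[T]).
\]

The normalization of $S$ is the principal ideal domain $S'=k[t][f^{-1}]$, and the conductor is $t^2S'$. The Mayer--Vietoris sequences of the conductor squares identify $\Pic(S)$ and $\Pic(S[T])$ with the cokernels of
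\[
S'^*\to(k[t]/t^2)^*\qquad\text{and}\qquad S'^*=S'[T]^*\to(k[T,t]/t^2)^* .
\]
For every $c\in k^*$ the polynomial $1+ct$ divides $f=1-t^{2(\nu-1)}$, so it is a unit in $S'$. Hence the first map is surjective, and the cokernel of the second is $k[T]/k$. Thus $A$ is a principal ideal domain, while $\Cl(A\la T\ra)\cong k[T]/k$ is infinite.
\end{proof}

\end{document}
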